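\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}^{\langle-\infty\rangle}}
\newcommand{\Linf}{L^{\langle-\infty\rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
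\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Nil terms in the K- and L-theory of graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the algebraic $K$- and $L$-groups of an arbitrary graph product, integrally and for every coefficient ring, in terms of direct products of vertex groups and their iterated Nil and UNil groups. As an application we determine the Whitehead group and the projective class group of every right-angled Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setup}
The following objects are fixed throughout.
\begin{itemize}
\item A finite simplicial graph $X$ with vertex set $V$, and non-trivial groups $W_v$ for $v\in V$. For $A\subseteq V$ let $W(A)$ be the graph product over the full subgraph spanned by $A$, and put $W=W(V)$. A \emph{simplex} is a possibly empty set of pairwise adjacent vertices, and $\calp$ is the poset of simplices;
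\item An equivariant homology theory $\calh^?_*$ with values in modules over a commutative ring $\Lambda$, with induction along all group homomorphisms, as in \cite[Definition~2.1]{KLL}. We are mainly interested in $H^?_*(-;\bfK_R)$ and $H^?_*(-;\bfL_R)$ for a ring $R$ (with involution). Their values on the one-point $G$-space are $K_*(RG)$ and $\Linf_*(RG)$;
\item A non-empty class $\calc$ of groups, closed under isomorphisms, subgroups and quotients. It may contain infinite groups, and it may be the class of all groups.
\end{itemize}

\subsection{Main result}
Put $\calh^\calc_n(G)=\calh^G_n(E_\calc(G))$, where $E_\calc(G)$ is the classifying space for the subgroups of $G$ lying in $\calc$. Kasprowski, Li and L\"uck \cite[Theorem~1.1]{KLL} proved that the canonical map
\[
\Phi\colon\colim_{\sigma\in\calp}\calh^\calc_n(W(\sigma))\to\calh^\calc_n(W)
\]
is bijective if $\calc$ consists of finite groups. In algebraic $K$- and $L$-theory this leaves out the Nil and UNil terms. We remove the restriction on $\calc$ and identify the additional summands that appear.

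For a functor $F$ from groups to $\Lambda$-modules and $A\subseteq V$ put
\[
S_AF=\cok\Bigl(\bigoplus_{B\subsetneq A}F(W(B))\to F(W(A))\Bigr).
\]
Call $A$ \emph{irreducible} if $|A|\ge2$ and the complement of the graph spanned by $A$ is connected. The components of the complement graph decompose an arbitrary $A\subseteq V$ as
\begin{equation}\label{eq:join}
A=\sigma\sqcup A_1\sqcup\dots\sqcup A_k,\qquad W(A)=W(\sigma)\times W(A_1)\times\dots\times W(A_k),
\end{equation}
where the simplex $\sigma$ consists of the isolated vertices of the complement and the $A_j$ are irreducible. We fix an order of the $A_j$ for each $A$.

Let $A$ be irreducible. A subgroup or element of $W(A)$ is \emph{essential} if it is not conjugate into $W(B)$ for any $B\subsetneq A$. Let $\calm(A)$ be a set of representatives for the conjugacy classes of maximal essential virtually cyclic subgroups of $W(A)$. Each of them is infinite cyclic or infinite dihedral by Lemma~\ref{lem:axes}. So it acts in the standard way on $\IR$ and on the pair $Z=(\cone(\IR),\IR)$.

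Let $\calm$ be the set of tuples $\mu=(\sigma;M_1,\dots,M_k)$ obtained by choosing a subset $A\subseteq V$, decomposing it as in \eqref{eq:join}, and choosing $M_j\in\calm(A_j)$. With $M=M_1\times\dots\times M_k$ define
\[
S_\mu\calh^\calc_n=S_\sigma\Bigl(G\mapsto\calh_n^{G\times M}\bigl(Z^k\times E_\calc(G\times M)\bigr)\Bigr),
\]
where $M_j$ acts on the $j$-th factor of the product of pairs $Z^k$. For $k=0$ this is $S_\sigma\calh^\calc_n$. Denote by $F_2$ the free group of rank two.

\begin{theorem}[Main Theorem]\label{the:main}\
\begin{enumerate}
\item\label{main:inj} The map $\Phi$ is split injective;
\item\label{main:sum} Suppose that $F_2\notin\calc$, or that $\calh^?_*$ is $H^?_*(-;\bfK_R)$ or $H^?_*(-;\bfL_R)$. Then there is for every $n\in\IZ$ an isomorphism
\[
\calh^W_n(E_\calc(W))\cong\bigoplus_{\mu\in\calm}S_\mu\calh^\calc_n,
\]
under which the image of $\Phi$ is the sum of the terms with $k=0$;
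\item\label{main:sharp} For a given class $\calc$, the map $\Phi$ is bijective for all choices of the other data if and only if $\IZ\notin\calc$. An isomorphism as in \eqref{main:sum} exists for all choices of the other data if and only if $F_2\notin\calc$.
\end{enumerate}
\end{theorem}

The first alternative in \eqref{main:sum} covers the classes of virtually cyclic, virtually abelian and amenable groups. Under the second alternative we can take the class of all groups and obtain $K_n(RW)$ and $\Linf_n(RW)$ themselves.

Notice that the vertex groups need not satisfy the Farrell--Jones Conjecture. If they do, then so does $W$ by Gandini--R\"uping \cite{GR}. We use instead a relative version of the conjecture for groups acting on trees, Theorem~\ref{the:FJ}, which holds unconditionally. Knopf \cite{Knopf} proved such a result for acylindrical actions, but the Bass--Serre trees of graph products are in general not acylindrical.

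\subsection{Computations}
Let $F$ be a functor from rings (with involution) to abelian groups. Write $C_2=\IZ/2$ and $D_\infty=C_2*C_2$. We obtain new functors by
\begin{align*}
NF(R)&=\ker\bigl(F(R[t])\xrightarrow{t\mapsto0}F(R)\bigr);\\
UF(R)&=\ker\bigl(F(RD_\infty)\to F(RC_2)\oplus F(RC_2)\bigr);\\
S_AF(R)&=S_A\bigl(G\mapsto F(RG)\bigr).
\end{align*}
The second line uses the two retractions onto the free factors. We regard $S_AF(R)$ as a direct summand of $F(RW(A))$, see Lemma~\ref{lem:split}. The group $NK_n(R)$ is the Bass Nil group, and up to the decoration $U\Linf_n(R)$ is Cappell's group $\operatorname{UNil}_n(R;R,R)$, see \cite{Cappell}.

For irreducible $A$, let $\calg(A)$ be a set of representatives for the conjugacy classes of essential elements of $W(A)$ which are not proper powers. Let $\calg$ be the set of tuples $(\sigma;g_1,\dots,g_k)$ defined like $\calm$, with $g_j\in\calg(A_j)$.

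\begin{theorem}\label{the:KL}
For all vertex groups and all $n\in\IZ$ the following holds.
\begin{enumerate}
\item\label{KL:K} For every ring $R$, the ring homomorphisms $RW(\sigma)[t_1,\dots,t_k]\to RW$, $t_j\mapsto g_j$, induce an isomorphism
\[
\bigoplus_{(\sigma;g_1,\dots,g_k)\in\calg}S_\sigma N^kK_n(R)\xrightarrow{\cong}K_n(RW);
\]
\item\label{KL:L} For every ring with involution $R$, the inclusions $W(\sigma)\times M_1\times\dots\times M_k\to W$ induce an isomorphism
\[
\bigoplus_{\substack{(\sigma;M_1,\dots,M_k)\in\calm\\ M_j\cong D_\infty\text{ for all }j}}S_\sigma U^k\Linf_n(R)\xrightarrow{\cong}\Linf_n(RW).
\]
\end{enumerate}
Both assertions remain true for infinite graphs if $A$ runs through the finite subsets of $V$.
\end{theorem}

For a single amalgamated product, the failure of the Mayer--Vietoris sequence is measured by the groups of Waldhausen \cite{Waldhausen} and Cappell \cite{Cappell}, which depend on bimodules over the edge group. For acylindrical amalgams, in particular for free products, Lafont--Ortiz \cite{LO} and Knopf \cite{Knopf} split Waldhausen's groups into contributions of virtually cyclic subgroups. Vogel \cite[Theorem~5]{Vogel} decomposes the Nil spectrum of a direct sum of bimodules along primitive cyclic words. This is an algebraic relative of our indexing by $\calg$.

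In Section~\ref{sec:Artin} we obtain the $K$-theory of right-angled Artin groups over arbitrary rings. In Section~\ref{sec:Coxeter} we evaluate the Nil terms of a right-angled Coxeter group $W$ in low degrees and find
\[
\Wh(W)\cong\bigoplus_{j=1}^{d-1}\bigoplus_{\IN}\IZ/2^j,\qquad
\widetilde K_0(\IZ W)\cong\Wh(W)\oplus\bigoplus_{\sigma\in\calp,\,|\sigma|\ge3}\IZ/2^{|\sigma|-2}.
\]
Here $d$ is the largest number such that $W(A)\cong C_2^d\times D_\infty$ for some $A\subseteq V$, and $d=0$ if $W$ is finite. In \cite{KLL} these two groups are determined after inverting~$2$. We do not evaluate the higher Nil groups or the iterated UNil groups occurring in Theorem~\ref{the:KL}.

\tableofcontents

\section{Equivariant homology theories and actions on trees}\label{sec:trees}

In this section we single out a class of actions on trees and describe a classifying space attached to them. Then we formulate the property of an equivariant homology theory on which the computation rests.

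All actions on trees are simplicial and without inversions. We use the basic facts from \cite[Chapter~I]{Serre}. An \emph{axis} is the axis of a hyperbolic element; it is the only line preserved by that element.

\begin{definition}
An action of a group $G$ on a tree $T$ is \emph{chain-bounded} if there is a number $\kappa$ such that every chain of pointwise stabilizers of non-empty sets of edges has at most $\kappa$ members. Let $\calf_T$ be the family of subgroups of $G$ which fix a vertex or preserve a line.
\end{definition}

Chain-boundedness passes to invariant subtrees. It is also preserved by pulling back the action along a homomorphism. Indeed, if edge sets $E_1,E_2,\dots$ give a strictly descending chain in the source, then the sets $E_1\cup\dots\cup E_j$ give one in the target.

\begin{lemma}\label{lem:overlap}
Let $G$ act on $T$ with chain bound $\kappa$.
\begin{enumerate}
\item\label{overlap:axes} If the axes of two elements of translation length at most $\nu$ share a segment of length $(\kappa+1)\nu^2$, then they coincide;
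\item\label{overlap:free} Every subgroup of $G$ which does not contain $F_2$ belongs to $\calf_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{overlap:axes} Passing to powers, we get elements $g$ and $h$ which translate the common segment in the same direction by the same amount, at most $\nu^2$. Let $y$ be its initial vertex and let $P_j$ be the pointwise stabilizer of $[y,g^jy]$. Then $P_j=P_{j+1}$ for some $1\le j\le\kappa$. Since $P_{j+1}=P_j\cap gP_jg^{-1}$, we get
\[
P_j\subseteq gP_jg^{-1}\subseteq g^2P_jg^{-2}\subseteq\cdots.
\]
If the first inclusion were strict, all of them would be. Hence $g$ normalizes $P_j$, and $P_j$ fixes the axis of $g$ pointwise. As $g^{-1}h\in P_\kappa\subseteq P_j$, the element $h$ preserves this axis.

\eqref{overlap:free} Let $H$ be such a subgroup. Suppose that it contains a hyperbolic element $g$ with axis $\lambda$. If $h\lambda\ne\lambda$ for some $h\in H$, then $\lambda\cap h\lambda$ is bounded by \eqref{overlap:axes}, and large powers of $g$ and $hgh^{-1}$ generate $F_2$ by ping-pong. So $H$ preserves $\lambda$.

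Otherwise every finitely generated $H_0\subseteq H$ fixes a vertex \cite[I.6.5]{Serre}. If some $T^{H_0}$ is a single vertex, then $H$ fixes it. If not, the pointwise stabilizers of the trees $T^{H_0}$ form a directed system, which has a greatest member by the chain bound. This member contains $H$ and fixes an edge.
\end{proof}

Let $\widehat T$ be the $G$-$CW$-complex obtained from $T$ by attaching a cone to every axis. Similar models appear in \cite{JPL,LO}.

\begin{lemma}\label{lem:model}
The space $\widehat T$ is a model for $E_{\calf_T}(G)$. It remains one if $G$-invariantly further cones are attached to lines of $T$.
\end{lemma}

\begin{proof}
Suppose that $H\subseteq G$ fixes a vertex. Then $\widehat T^H$ is the tree $T^H$ with a cone attached to $\lambda^H$ for every $H$-invariant coned line $\lambda$. Each $\lambda^H$ is a point or a line, so $\widehat T^H$ is contractible.

If $H$ fixes no vertex, then $\widehat T^H$ consists of the cone points of $H$-invariant lines. Such a line is the axis of an element of $H$, so it is coned off and there is at most one.
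\end{proof}

\begin{definition}
We say that $\calh^?_*$ satisfies the \emph{tree condition} if the map $\calh^G_*(E_{\calf_T}(G))\to\calh^G_*(\pt)$ is bijective for every group $G$ and every chain-bounded action of $G$ on a tree $T$.
\end{definition}

Let $Q$ be a group and let $Y'$ be a $Q$-$CW$-pair. We get equivariant homology theories $\calh_\calc$ and $\calh[Q,Y']$ by
\[
(\calh_\calc)^G_n(Y)=\calh^G_n(Y\times E_\calc(G)),\qquad \calh[Q,Y']^G_n(Y)=\calh^{G\times Q}_n(Y\times Y').
\]
Induction along $\alpha\colon H\to G$ uses in the first case an $\alpha$-equivariant map $E_\calc(H)\to E_\calc(G)$, which is unique up to equivariant homotopy, and in the second case $\alpha\times\mathrm{id}_Q$. The bijectivity axiom for $\calh_\calc$ is checked on orbits, using that classifying spaces restrict to classifying spaces.

\begin{lemma}\label{lem:inherit}\
\begin{enumerate}
\item\label{inherit:free} If $F_2\notin\calc$, then $\calh_\calc$ satisfies the tree condition;
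\item\label{inherit:prod} If $\calh$ satisfies the tree condition, then so do $\calh_\calc$ and $\calh[Q,Y']$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{inherit:free} By Lemma~\ref{lem:overlap}~\eqref{overlap:free} the isotropy groups of $E_\calc(G)$ lie in $\calf_T$. So the projection $E_{\calf_T}(G)\times E_\calc(G)\to E_\calc(G)$ is a $G$-homotopy equivalence.

\eqref{inherit:prod} The projection $E_{\calf_T}(G)\times Y\to Y$ induces an isomorphism on $\calh^G_*$ for every $G$-$CW$-pair $Y$. For $Y=G/H$ this is the tree condition for $H$, and the general case follows by induction over the skeleta and passage to the colimit. Apply this to $Y=E_\calc(G)$, and to the group $G\times Q$ acting on $T$ through $G$ with $Y=Y'$.
\end{proof}

\section{The Farrell--Jones Conjecture for chain-bounded actions}\label{sec:FJ}

In this section we verify the tree condition for algebraic $K$- and $L$-theory. Recall that $G$ satisfies the Farrell--Jones Conjecture \emph{relative to a family} $\calf$ if the assembly maps induced by $E_\calf(G)\to\pt$ are bijective in $K$-theory and in $\Linf$-theory, for coefficients in any additive $G$-category (with involution).

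\begin{theorem}\label{the:FJ}
A group with a chain-bounded action on a tree $T$ satisfies the Farrell--Jones Conjecture relative to $\calf_T$. In particular, $H^?_*(-;\bfK_R)$ and $H^?_*(-;\bfL_R)$ satisfy the tree condition.
\end{theorem}

Let $\overline T=T\cup\partial T$ carry the \emph{observers' topology}. It is generated by the \emph{directions}, that is, the sets of all $\xi\ne p$ for which $[p,\xi]$ leaves a given point $p\in T$ in a given direction. The projection of $\overline T$ to a finite subtree is continuous. If $T$ is countable, then $\overline T$ is compact, metrizable, contractible and controlled $1$-dominated \cite[Section~2]{Knopf}. Hence the criterion of Bartels--L\"uck--Reich, Bartels--L\"uck and Wegner, in the form of \cite[Theorem~4.3]{Bartels} and \cite[Section~1.1]{Knopf}, gives the following.

\begin{theorem}\label{the:criterion}
Let a countable group $G$ act on a countable tree $T$, and let $\calf$ be a family closed under overgroups of index two. Suppose that there is a number $N$ such that for every finite $S\subseteq G$ the space $G\times\overline T$, with the diagonal action, has a $G$-invariant open cover with these properties:
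\begin{itemize}
\item Every point lies in at most $N$ members;
\item Every member has its stabilizer in $\calf$ and is equal to or disjoint from each of its translates;
\item For every $\xi\in\overline T$ some member contains $S\times\{\xi\}$.
\end{itemize}
Then $G$ satisfies the Farrell--Jones Conjecture relative to $\calf$.
\end{theorem}

We will construct such covers with $N=11$. The use of a first exceptional segment is modelled on the large angles in \cite{Bartels,Knopf}. The remaining geodesics are treated by the marker construction of Krieger \cite{Krieger} from symbolic dynamics.

Fix a vertex $o$ and a finite subset $S=S^{-1}\subseteq G$ containing $1$. Let $T_0$ be the subtree spanned by $So$. Choose an integer $\rho\ge1$ with $d_T(o,so)\le\rho$ for all $s\in S$.

A \emph{chart} is a locally constant $G$-map from an open $G$-invariant subset of $G\times\overline T$ to a $G$-set with isotropy groups in $\calf_T$. It \emph{captures} $\xi$ if it is defined and constant on $S\times\{\xi\}$. If $N$ charts together capture all points of $\overline T$, then their fibers form a cover as in Theorem~\ref{the:criterion}.

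\begin{lemma}\label{lem:truncate}
For every $n\ge1$ there are two charts and a finite set $E$ of edges, containing the edges of $T_0$, with the following property. If $\xi$ is captured by neither chart, then $[o,\xi]$ has length greater than $n$ and its first $n$ edges lie in $E$.
\end{lemma}

\begin{proof}
Put $\delta=1/(5n)$. For an edge $e$, let $|e|\in\{0,1,\dots,\infty\}$ be the least $j$ such that $e$ is an edge of $S^{j+1}T_0$. For $g\in G$ put
\[
w_g(e)=\max\{0,\,1-\delta|g^{-1}e|\}.
\]
Each $w_g$ has finite support. For $s\in S$ we have $w_s=1$ on $T_0$ and $|w_s-w_1|\le\delta$. Let $E$ be the union of the supports of the $w_s$ for $s\in S$.

Given $(g,\xi)$, let $f_g$ be the step function on $[go,\xi]$ whose value on an edge is the minimum of $w_g$ over this edge and all preceding ones. Let $z(g,\xi)\in[go,\xi]$ be the point at distance $\int_{[go,\xi]}f_g$ from $go$. The map $z\colon G\times\overline T\to T$ is equivariant. It is continuous for the metric $d_T$, because $z(g,-)$ factors through the projection to the finite subtree spanned by $go$ and the support of $w_g$.

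The first chart sends $(g,\xi)$ to the vertex at distance less than $1/2$ from $z(g,\xi)$, if there is one. The second does the same with midpoints of edges.

Let $p$ be the projection of $\xi$ to $T_0$. For $s\in S$ we have $f_s=1$ on $[so,p]$. So $z(s,\xi)$ is the point of $[p,\xi]$ at distance $\int_{[p,\xi]}f_s$ from $p$. Moreover, $|f_s-f_1|\le\delta$ on $[p,\xi]$.

Suppose that $[o,\xi]$ has length at most $n$, or that one of its first $n$ edges is not in $E$. Then all $f_s$ are supported on the same part of $[p,\xi]$ of length at most $n$. Hence $d_T(z(s,\xi),z(1,\xi))\le1/5$ for all $s\in S$. Since $z(1,\xi)$ is within $1/4$ of a vertex or a midpoint, one of the two charts captures $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:FJ}]
The conjecture relative to a family passes to directed unions \cite[Section~1.2]{Knopf}. A finitely generated group acting on a tree has a countable invariant subtree, and passing to it does not change $\calf_T$. So we can assume that $G$ and $T$ are countable.

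The family $\calf_T$ is closed under overgroups of index two. Indeed, if the subgroup fixes a vertex, then the overgroup has a finite orbit and fixes a vertex. Otherwise the subgroup preserves a unique line, and this line is preserved by its normalizer. It remains to capture all points by eleven charts.

Put $\nu=4\rho$ and $m=(\kappa+1)\nu^2+2\rho$. The \emph{sequence} of $(g,\xi)$ is the finite or infinite sequence $x_0=go,x_1,x_2,\dots$ of the vertices on $[go,\xi]$ other than $\xi$. If $x_{i+m}$ exists, the \emph{letter} $a_i$ at position $i$ is the $G$-orbit of $(x_i,\dots,x_{i+m})$. We use two observations.
\begin{itemize}
\item For fixed $g$, the set of $\xi$ whose sequence begins with given vertices $x_0,\dots,x_i$ is a union of directions at $x_i$, and hence open. So an equivariant rule whose value is determined by a finite initial part of the sequence defines a chart, provided its values are vertices or axes.
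\item Let $\xi\notin T_0$ and let $p$ be its projection to $T_0$. The sequences of $(s,\xi)$ and $(1,\xi)$ for $s\in S$ agree from the vertex $p$ on, up to a shift of the positions by at most $\rho$. The position of $p$ in the sequence of $(1,\xi)$ is at most $\rho$.
\end{itemize}

\emph{Step 1: Reduction to finitely many letters.} Apply Lemma~\ref{lem:truncate} with $n=m+\rho$. We get two charts and a finite set $E$. Let $\Theta=\{\theta_1,\dots,\theta_q\}$ be the set of orbits of oriented segments of length $m$ with all edges in $E$. The third chart sends $(g,\xi)$ to the first vertex $x_i$ with $a_i\notin\Theta$, if there is one.

Suppose that the first two charts do not capture $\xi$. Then the edges of $T_0$ and the first $m$ edges of $[p,\xi]$ lie in $E$. Thus for every $s\in S$ all letters of $(s,\xi)$ at positions before $p$ lie in $\Theta$. Consequently the third chart captures $\xi$, unless all letters of $(1,\xi)$ lie in $\Theta$.

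\emph{Step 2: Markers.} Call a position $i$ \emph{aperiodic} if $a_i,\dots,a_{i+\nu}$ are defined and $a_i\ne a_j$ for $i<j\le i+\nu$. We mark positions in $q$ rounds. In round $l$ we mark every aperiodic position $i$ with $a_i=\theta_l$ such that no position within distance $\nu$ of $i$ was marked in an earlier round. The following properties hold.
\begin{itemize}
\item Distinct marked positions are more than $\nu$ apart. For positions marked in the same round this follows from aperiodicity.
\item Every aperiodic position with letter in $\Theta$ is within $\nu$ of a marked position.
\item Whether $i$ is marked depends only on the letters at positions within $q\nu$ of $i$. This follows by induction over the rounds.
\end{itemize}

Put $t=(q+3)\nu$. We define six more charts on subsets of the set of those $(g,\xi)$ for which $x_{2t+m}$ exists. For $j\in\{-2,\dots,2\}$, send $(g,\xi)$ to $x_i$ if $i$ is marked and $|i-t-2j\rho|\le2\rho$. There is at most one such $i$. The sixth chart sends $(g,\xi)$ to $\lambda$ if $\lambda$ is the axis of an element of translation length at most $\nu$ and contains $[x_{t+\rho},x_{t+m-\rho}]$. There is at most one such $\lambda$ by Lemma~\ref{lem:overlap}~\eqref{overlap:axes}. All six rules depend only on $x_0,\dots,x_{2t+m}$.

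\emph{Step 3: All points are captured.} The last two charts come from Lemma~\ref{lem:truncate} with $n=2t+m+\rho$. Consider a point $\xi$ which is captured neither by them nor in Step~1. Then the sequence of each $(s,\xi)$ reaches position $2t+m$. Let $(x_i)$ be the sequence of $(1,\xi)$. Its letters lie in $\Theta$.

Suppose that $t$ is aperiodic. Then there is a marked position $i$ with $|i-t|\le4\rho$. Choose $j\in\{-2,\dots,2\}$ with $|i-t-2j\rho|\le\rho$. The letters which decide that $i$ is marked have positions at least $2\nu>\rho$. So the vertex $x_i$ is also marked in the sequence of $(s,\xi)$, where its position differs from $i$ by at most $\rho$. Hence the chart with index $j$ captures $\xi$.

Suppose that $t$ is not aperiodic. Then there are $h\in G$ and $1\le c\le\nu$ with $hx_i=x_{i+c}$ for $t\le i\le t+m$. So $h$ is hyperbolic of translation length $c$, and its axis contains $[x_t,x_{t+m}]$. This segment contains the vertices at positions $t+\rho,\dots,t+m-\rho$ of the sequence of $(s,\xi)$ for every $s\in S$. Hence the sixth chart of Step~2 captures $\xi$.

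Now Theorem~\ref{the:criterion} applies.
\end{proof}

\section{Graph products of groups}\label{sec:graph}

In this section we split the value of a functor on $W$ along the subsets of $V$. We compute the summand of an irreducible subset from a Bass--Serre tree and deduce Theorem~\ref{the:main}.

\subsection{Retractions}
For $B\subseteq A$ the inclusion $W(B)\to W(A)$ has a retraction which kills the vertex groups outside $B$. The next lemma is the splitting of Mackey modules from \cite[Section~4]{KLL}, applied to all subsets of $V$ rather than to simplices.

\begin{lemma}\label{lem:split}
Let $F$ be a functor from groups to $\Lambda$-modules. Let $F_A\subseteq F(W(A))$ be the intersection of the kernels of the maps to $F(W(A\setminus\{v\}))$ for $v\in A$.
\begin{enumerate}
\item\label{split:sum} The inclusions induce an isomorphism $\bigoplus_{A\subseteq B}F_A\to F(W(B))$ for every $B\subseteq V$. In particular, $F_A\to S_AF$ is bijective;
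\item\label{split:sections} Any collection of sections of the projections $F(W(A))\to S_AF$ induces an isomorphism $\bigoplus_{A\subseteq V}S_AF\to F(W)$;
\item\label{split:colim} The map $\colim_{\sigma\in\calp}F(W(\sigma))\to F(W)$ is injective with image $\bigoplus_{\sigma\in\calp}F_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphisms of $W(B)$ which kill a single vertex group induce commuting idempotents $e_v$ on $F(W(B))$. The image of $\prod_{v\in A}(1-e_v)\prod_{v\in B\setminus A}(e_v)$ is the isomorphic image of $F_A$. This proves \eqref{split:sum}.

The map in \eqref{split:sections} differs from the one in \eqref{split:sum} by a triangular matrix with identities on the diagonal. For \eqref{split:colim}, note that the diagram is the sum over $\tau\in\calp$ of the diagrams with value $F_\tau$ on simplices containing $\tau$ and value $0$ elsewhere. The colimit of such a diagram is $F_\tau$.
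\end{proof}

\subsection{Irreducible graph products}
A \emph{parabolic subgroup of type} $A$ is a conjugate of $W(A)$. Let $\lk(A)$ be the set of vertices outside $A$ which are adjacent to all vertices of $A$. We need three facts from Antol\'in--Minasyan \cite[Section~3]{AM}.
\begin{itemize}
\item The intersection of two parabolic subgroups is parabolic.
\item A proper inclusion of parabolic subgroups gives a proper inclusion of types.
\item The normalizer of $W(A)$ is $W(A\cup\lk(A))$.
\end{itemize}
So chains of parabolic subgroups have at most $|V|+1$ members, and arbitrary intersections of parabolic subgroups are parabolic.

In this subsection we assume that $V$ is irreducible. Fix $v\in V$ and put $\st(v)=\{v\}\cup\lk(v)$. Let $T$ be the Bass--Serre tree of
\[
W=W(\st(v))*_{W(\lk(v))}W(V\setminus\{v\}).
\]
The action is chain-bounded, since edge stabilizers are parabolic. Vertex stabilizers are not essential, since $\st(v)\ne V$. Call an axis $\lambda$ \emph{essential} if its setwise stabilizer $W_\lambda$ is essential.

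\begin{lemma}\label{lem:axes}\
\begin{enumerate}
\item\label{axes:faithful} If $\lambda$ is essential, then $W_\lambda$ acts faithfully on $\lambda$, so it is isomorphic to $\IZ$ or $D_\infty$. Every hyperbolic element of $W_\lambda$ is essential;
\item\label{axes:bijection} The assignment $\lambda\mapsto W_\lambda$ is an equivariant bijection from the essential axes to the maximal essential virtually cyclic subgroups;
\item\label{axes:primitive} One obtains a set $\calg(V)$ by taking both generators of each cyclic $M\in\calm(V)$ and one generator of the translation subgroup of each dihedral $M\in\calm(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the normalizer of a non-trivial inessential subgroup $H$ is inessential. The smallest parabolic subgroup containing $H$ has a type $A$ with $\emptyset\ne A\ne V$. It is normalized by the normalizer of $H$. Its own normalizer has type $A\cup\lk(A)$, which is different from $V$ by irreducibility.

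\eqref{axes:faithful} The pointwise stabilizer of $\lambda$ is inessential and normal in $W_\lambda$. Hence it is trivial. Every translation generates a normal subgroup of $W_\lambda$, so it is trivial or essential.

\eqref{axes:bijection} An essential virtually cyclic subgroup fixes no vertex. By Lemma~\ref{lem:overlap}~\eqref{overlap:free} it preserves a line. This line is unique and is an essential axis. Now use \eqref{axes:faithful}.

\eqref{axes:primitive} An essential element is hyperbolic, and all its roots have the same axis. So the essential elements which are not proper powers are the generators of the translation subgroups of the essential $W_\lambda$. An element conjugating such a generator to its inverse preserves $\lambda$. It exists precisely if $W_\lambda$ is dihedral.
\end{proof}

Write $h_n(G)=\calh^G_n(\pt)$.

\begin{lemma}\label{lem:injective}
Let $v\in B\subseteq V$. Then $\calh_n^{W(B)}(T)\to h_n(W(B))$ is injective. Its image is the sum of the images of $h_n(W(B\cap\st(v)))$ and $h_n(W(B\setminus\{v\}))$.
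\end{lemma}

\begin{proof}
The $W(B)$-translates of the fundamental edge form the Bass--Serre tree of
\[
W(B)=W(B\cap\st(v))*_{W(B\cap\lk(v))}W(B\setminus\{v\}).
\]
This invariant subtree is a $W(B)$-deformation retract of $T$. By Lemma~\ref{lem:split}~\eqref{split:sum} its Mayer--Vietoris sequence breaks into short exact sequences. They identify $\calh^{W(B)}_n(T)$ with the sum of those $(h_n)_A$ for which $A\subseteq B\cap\st(v)$ or $A\subseteq B\setminus\{v\}$. This sum injects into $h_n(W(B))$.
\end{proof}

\begin{theorem}\label{the:irreducible}
Let $V$ be irreducible and let $\calh^?_*$ satisfy the tree condition. Then there is an isomorphism, natural in $\calh^?_*$,
\[
S_Vh_n\xrightarrow{\cong}\bigoplus_{M\in\calm(V)}\calh^M_n(Z).
\]
For $M\in\calm(V)$, its composite with $h_n(M)\to S_Vh_n$ is the canonical map $h_n(M)=\calh^M_n(\cone(\IR))\to\calh^M_n(Z)$.
\end{theorem}

\begin{proof}
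By Lemma~\ref{lem:model} and the tree condition we have $\calh^Q_n(\widehat T)\cong h_n(Q)$ for every subgroup $Q\subseteq W$. For $Q=W$ we obtain a map
\[
\pi\colon h_n(W)\cong\calh^W_n(\widehat T)\to\calh^W_n(\widehat T,T)\cong\bigoplus_\lambda\calh^{W_\lambda}_n(\cone(\lambda),\lambda),
\]
where $\lambda$ runs through representatives of the orbits of axes. Let $I\subseteq h_n(W)$ be the sum of the images of the $h_n(W(B))$ for $B\subsetneq V$. Lemma~\ref{lem:injective} in degrees $n-1$ and $n$ shows that $\pi$ is surjective and $\ker(\pi)\subseteq I$. We claim that $\pi(I)$ is the sum of the terms with $\lambda$ inessential.

Let $T'\subseteq\widehat T$ be the union of $T$ and the cones on the inessential axes. Consider $B\subsetneq V$. By Lemma~\ref{lem:axes}~\eqref{axes:faithful} the axes of the elements of $W(B)$ are inessential. So $T'$ is a model for $E_{\calf_T}(W(B))$ by Lemma~\ref{lem:model}. Therefore $h_n(W(B))\to\calh^W_n(\widehat T)$ factors through $\calh^W_n(T')$. This proves one inclusion.

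Conversely, let $\lambda$ be inessential. After translating it we have $W_\lambda\subseteq W(B)$ for some $B\subsetneq V$. Here $v\in B$, because $W(V\setminus\{v\})$ fixes a vertex. By Lemma~\ref{lem:injective} the map
\[
h_n(W(B))\cong\calh_n^{W(B)}(\widehat T)\to\calh_n^{W(B)}(\widehat T,T)
\]
is surjective. The inclusion of the summand of $\lambda$ into $\calh^W_n(\widehat T,T)$ factors through its target. So this summand lies in $\pi(I)$, and the claim follows.

Thus $\pi$ identifies $S_Vh_n=h_n(W)/I$ with the sum over the essential axes. By Lemma~\ref{lem:axes} this is the asserted target. Naturality is clear from the construction. The last statement follows from the $W_\lambda$-map $(\cone(\lambda),\lambda)\to(\widehat T,T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}
Now $V$ is arbitrary again. Assertion \eqref{main:inj} follows from Lemma~\ref{lem:split}.

\eqref{main:sum} We show by induction over $k$ that for every theory $\calk$ satisfying the tree condition and every $A$ as in \eqref{eq:join}
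\begin{equation}\label{eq:induction}
S_A\bigl(G\mapsto\calk^G_n(\pt)\bigr)\cong\bigoplus_{M_j\in\calm(A_j)}S_\sigma\bigl(G\mapsto\calk_n^{G\times M_1\times\dots\times M_k}(Z^k)\bigr).
\end{equation}
For $k=0$ there is nothing to prove. Let $k\ge1$ and $A'=A\setminus A_k$. For $B\subseteq A'$ the theory $\calk[W(B),\pt]$ satisfies the tree condition by Lemma~\ref{lem:inherit}. Theorem~\ref{the:irreducible} for $W(A_k)$ yields
\[
S_{A_k}\bigl(G\mapsto\calk_n^{G\times W(B)}(\pt)\bigr)\cong\bigoplus_{M\in\calm(A_k)}\calk_n^{W(B)\times M}(Z),
\]
naturally in $B$. Take $B=A'$ and divide out the images of the terms for $B\subsetneq A'$. On the left we get the left side of \eqref{eq:induction}. On the right we get the sum over $M$ of $S_{A'}(G\mapsto\calk[M,Z]^G_n(\pt))$. The induction hypothesis for the theories $\calk[M,Z]$ gives \eqref{eq:induction}.

Under either hypothesis of \eqref{main:sum}, the theory $\calk=\calh_\calc$ satisfies the tree condition by Lemma~\ref{lem:inherit} and Theorem~\ref{the:FJ}. Now sum \eqref{eq:induction} over all $A\subseteq V$ and use Lemma~\ref{lem:split}.

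\eqref{main:sharp} Suppose that $\IZ\notin\calc$. Then $\calc$ consists of torsion groups and \eqref{main:sum} applies. For $k\ge1$ every isotropy group of $E_\calc(G\times M)$ has finite image in $M_1$, hence contractible fixed set in $\IR$. So the inclusion $\IR\to\cone(\IR)$ becomes an equivariant homotopy equivalence after taking the product with $E_\calc(G\times M)$. Thus $S_\mu\calh^\calc_n=0$ for $k\ge1$, and $\Phi$ is bijective.

For the two converse statements let $\Gamma\in\calc$ be $\IZ$ or $F_2$. For a groupoid $\mathcal{Q}$, let $c(\mathcal{Q})$ be the pointed set obtained from the set of isomorphism classes of functors $\Gamma\to\mathcal{Q}$ by collapsing the non-faithful ones. The functor $\mathcal{Q}\mapsto c(\mathcal{Q})\wedge H\IZ$ respects equivalences. So it defines an equivariant homology theory $\calh^?_*$, see \cite[Theorem~2.2]{KLL}. The group $\calh^G_0(\pt)$ is free abelian on the conjugacy classes of embeddings $\Gamma\to G$, and $\calh^G_*$ vanishes identically if $G$ does not contain $\Gamma$.

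Take $W=C_2*C_2*C_2$. An embedding $\Gamma\to W$ induces a non-zero map $\calh^\Gamma_0(\pt)\to\calh^W_0(\pt)$. It factors through $\calh^\calc_0(W)$, because $\Gamma\in\calc$. Hence $\calh^\calc_0(W)\ne0$. On the other hand, the source of $\Phi$ vanishes, since the $W(\sigma)$ are finite. If $\Gamma=F_2$, then all $S_\mu\calh^\calc_0$ vanish as well, since the groups $W(\sigma)\times M$ are virtually abelian. \qed

\section{Algebraic $K$- and $L$-theory}

In this section we identify the terms $\calh^M_n(Z)$ in $K$- and $L$-theory and prove Theorem~\ref{the:KL}. The dihedral case in $K$-theory is due to Davis--Khan--Ranicki \cite{DKR} and Davis--Quinn--Reich \cite{DQR}. We recall the argument, because we need to know which map gives the isomorphism.

\begin{lemma}\label{lem:local}
Let $M$ be $\IZ$ or $D_\infty$, and let $g$ generate its translation subgroup.
\begin{enumerate}
\item\label{local:K} If $M=\IZ$, then $t\mapsto g$ and $t\mapsto g^{-1}$ induce an isomorphism $NK_n(R)^2\to H^M_n(Z;\bfK_R)$. If $M=D_\infty$, then $t\mapsto g$ induces an isomorphism $NK_n(R)\to H^M_n(Z;\bfK_R)$;
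\item\label{local:L} If $M=\IZ$, then $H^M_n(Z;\bfL_R)=0$. If $M=D_\infty$, then the canonical map $U\Linf_n(R)\to H^M_n(Z;\bfL_R)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{local:K} For $M=\IZ$ this is the Bass--Heller--Swan decomposition. Let $M=D_\infty$ act on $S^\infty$ through the antipodal action of $M/\langle g\rangle=C_2$. The join $S^\infty*\IR$ is the classifying space for the family of finite or cyclic subgroups of $M$. By \cite[Theorem~1.1]{DQR} its projection to a point induces an isomorphism on $H^M_*(-;\bfK_R)$. So by excision
\[
H^M_*(S^\infty\times Z;\bfK_R)\cong H^M_*(Z;\bfK_R).
\]
The skeleta of $S^\infty$ give a spectral sequence converging to the left side, with $E^2_{p,q}=H_p(C_2;NK_q(R)^2)$. A reflection inverts $g$, so $C_2$ interchanges the two summands. Hence the $E^2$-term vanishes for $p>0$, and either summand maps isomorphically to $E^2_{0,q}$.

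\eqref{local:L} The first statement is the Shaneson--Ranicki splitting, see \cite[Lemma~4.2]{Lueck}. The second is Theorem~\ref{the:irreducible} for the graph product $C_2*C_2$, combined with Lemma~\ref{lem:split}~\eqref{split:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:KL}]
\eqref{KL:K} Changing the representatives $g_j$ changes the ring homomorphisms by inner automorphisms of $W$. So we can use the representatives from Lemma~\ref{lem:axes}~\eqref{axes:primitive}. For irreducible $A$, Theorem~\ref{the:FJ}, Theorem~\ref{the:irreducible} and Lemma~\ref{lem:local} show that the maps $t\mapsto g$ induce an isomorphism of functors on rings
\[
\bigoplus_{g\in\calg(A)}NK_n\xrightarrow{\cong}S_AK_n.
\]
The operations $N$ and $S_B$ commute with one another and with direct sums. For $A$ as in \eqref{eq:join} we have $S_A=S_\sigma S_{A_1}\cdots S_{A_k}$. Applying the last isomorphism $k$ times, we see that the composite
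\[
\bigoplus_{g_j\in\calg(A_j)}S_\sigma N^kK_n(R)\to K_n(RW(A))\to S_AK_n(R)
\]
is bijective, where the first map is the one in the statement. Now apply Lemma~\ref{lem:split}~\eqref{split:sections}.

\eqref{KL:L} The same argument applies to the natural isomorphism $\bigoplus_MU\Linf_n\to S_A\Linf_n$, where $M$ runs through the dihedral groups in $\calm(A)$.

For an infinite graph, both maps are the directed colimits of the corresponding maps for its finite full subgraphs.
\end{proof}

\begin{remark}
Suppose that $X$ and all $W_v$ are finite and that $n\ge0$. Chinburg, Pappas and Taylor \cite{CPT} show that $NK_n(RG)$ has finite exponent for finite $G$ and a class of regular rings $R$ which includes $\IZ[t_1,\dots,t_{k-1}]$. Only finitely many pairs $(\sigma,k)$ occur in $\calg$. Hence the cokernel of $\colim_{\sigma\in\calp}K_n(\IZ W(\sigma))\to K_n(\IZ W)$ has finite exponent.
\end{remark}

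\section{Right-angled Artin groups}\label{sec:Artin}

In this section all $W_v$ are infinite cyclic. For regular $R$ the next formula reduces to its terms with $k=i=0$, which is the result of \cite[Subsection~6.2]{KLL}.

\begin{theorem}
For every ring $R$ and every $n\in\IZ$ we have
\[
K_n(RW)\cong\bigoplus_{(\sigma;g_1,\dots,g_k)\in\calg}\;\bigoplus_{i=0}^{|\sigma|}\bigl(N^{k+i}K_{n-|\sigma|+i}(R)\bigr)^{2^i\binom{|\sigma|}{i}}.
\]
\end{theorem}

\begin{proof}
The Bass--Heller--Swan decomposition gives $S_{\{v\}}K_n\cong K_{n-1}\oplus(NK_n)^2$, naturally in the ring. Apply this once for each vertex of $\sigma$ in Theorem~\ref{the:KL}~\eqref{KL:K}.
\end{proof}

\section{Right-angled Coxeter groups}\label{sec:Coxeter}

In this section all $W_v$ have order two, and we compute $\Wh(W)$ and $\widetilde K_0(\IZ W)$. Let $d$ be the largest cardinality of a simplex $\sigma$ such that $\lk(\sigma)$ contains two non-adjacent vertices. Put $d=0$ if $X$ is complete. This is the number $d$ from the introduction. Define
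\[
P_d=\bigoplus_{j=1}^{d-1}\bigoplus_{\IN}\IZ/2^j.
\]

\begin{theorem}\label{the:Coxeter}
There are isomorphisms
\[
\Wh(W)\cong P_d,\qquad\widetilde K_0(\IZ W)\cong P_d\oplus\bigoplus_{\sigma\in\calp,\,|\sigma|\ge3}\IZ/2^{|\sigma|-2}.
\]
In particular, $\Wh(W)$ vanishes if and only if $X$ has no full subgraph isomorphic to the complete graph on four vertices with one edge removed.
\end{theorem}

For cocompact reflection groups of hyperbolic $3$-space the lower $K$-groups were studied by Lafont--Magurn--Ortiz \cite{LMO}.

The proof rests on the exact exponent of the Nil groups of $C_2^r$. The groups $NK_0$ and $NK_1$ of $\IZ[C_2^2]$ were computed by Weibel \cite{WeibelNK}. We use the conductor square as in Bass--Murthy \cite{BM}, and the logarithm of symbols as in Maazen--Stienstra \cite{MS}.

Recall the presentation of $K_2(B,I)$ for a nilpotent ideal $I$ in a commutative ring $B$, see \cite{Keune} and \cite[Theorem~III.5.11.1]{Kbook}. The generators are the Dennis--Stein symbols $\langle a,b\rangle$ with $a$ or $b$ in $I$, and the relations are
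\begin{align}
\langle a,b\rangle+\langle b,a\rangle&=0;\tag{D1}\\
\langle a,b\rangle+\langle a,c\rangle&=\langle a,b+c-abc\rangle;\tag{D2}\\
\langle ab,c\rangle+\langle ac,b\rangle&=\langle a,bc\rangle,\tag{D3}
\end{align}
where in (D3) one of $a$, $b$, $c$ lies in $I$.

\begin{lemma}\label{lem:exponent}
Let $G=C_2^r$ with $r\ge1$, and let $n\in\{0,1\}$.
\begin{enumerate}
\item\label{exp:upper} For $k\ge1$ the group $N^kK_n(\IZ G)$ is countable and annihilated by $2^{r-1}$;
\item\label{exp:lower} For $r\ge2$ the group $2^{r-2}\cdot NK_n(\IZ G)$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters $\chi\colon G\to\{\pm1\}$ embed $\IZ G$ into $O=\prod_\chi\IZ$, and $\mathfrak c=2^rO$ is a common ideal. Put $B=\IZ G/\mathfrak c$ and $\overline O=O/\mathfrak c=\prod_\chi\IZ/2^r$. The ring $B$ is finite and local with residue field $\mathbb F_2$. Its maximal ideal $\mathfrak m$ is generated by $2$ and the elements $1-g$ for $g\in G$.

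Excision for the ideal $\mathfrak c[t_1,\dots,t_k]$ holds in degree $0$. In degree $1$ the excision map is surjective, and its kernel is a quotient of a tensor product with the module of relative K\"ahler differentials, see \cite{Swan} and \cite[Section~III.2]{Kbook}. This module vanishes, since $O$ is generated by idempotents. As $O$ is regular, we get an exact sequence
\begin{multline*}
N^kK_2(B)\to N^kK_2(\overline O)\to N^kK_1(\IZ G)\to N^kK_1(B)\\
\to N^kK_1(\overline O)\to N^kK_0(\IZ G)\to N^kK_0(B)=0.
\end{multline*}
Since $\mathbb F_2$ is regular, $N^kK_j(B)$ is a direct summand of $K_j(B[t_1,\dots,t_k],\mathfrak m)$, and likewise for $\IZ/2^r$ and the ideal $(2)$. For $j=1$ these relative groups consist of units, so $N^kK_1(B)\to N^kK_1(\overline O)$ is injective. We conclude for $n=0,1$
\begin{equation}\label{eq:cokernel}
N^kK_n(\IZ G)\cong\cok\bigl(N^kK_{n+1}(B)\to N^kK_{n+1}(\overline O)\bigr).
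\end{equation}

\eqref{exp:upper} Countability follows from \eqref{eq:cokernel}. In $\IZ/2^r[t_1,\dots,t_k]$ we have $(1-b)^2=1-(2b-b^2)$ and $2\langle a,b\rangle=\langle a,2b-ab^2\rangle$. If $b\in(2^j)$ with $j\ge1$, then $2b-b^2$ and $2b-ab^2$ lie in $(2^{j+1})$. So $2^{r-1}$ annihilates $K_1$ and $K_2$ relative to the ideal $(2)$.

\eqref{exp:lower} Let $R_0$ be the $2$-adic completion of $\IZ[t]$, and denote the derivative with respect to $t$ by a prime. Consider the series
\[
\ell_1(1-b)=\sum_{i\ge1}\frac{b^i}{i},\qquad\ell_2(a,b)=\sum_{i\ge1}\frac{a^{i-1}b^i}{i}\,a'.
\]
The first converges in $R_0$ for $b\in2R_0$, and the second if $a$ or $b$ lies in $2R_0$. Put $\Omega_1=\IZ/2^r[t]$ and $\Omega_2=\Omega_1/\{f'\mid f\in\Omega_1\}$. We claim that the series induce homomorphisms
\[
\ell_j\colon K_j(\IZ/2^r[t],(2))\to\Omega_j\qquad(j=1,2).
\]
Formally $\ell_2(a,b)=-\log(1-ab)\,a'/a$, so (D2) holds in $R_0$. The relations (D1) and (D3) hold up to the derivative of $\sum_ix^i/i^2$, for $x=ab$ and $x=abc$ respectively. This series converges in $R_0$, because $x\in2R_0$. Moreover,
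\[
\frac{(b+2^ry)^i-b^i}{i}=\sum_{j=1}^i\binom{i-1}{j-1}\frac{2^{rj}}{j}\,y^jb^{i-j}\in2^rR_0.
\]
Hence the classes of $\ell_1$ and $\ell_2$ depend only on $b$ modulo $2^r$. By (D1) the same is true for $a$. This proves the claim.

Let $\lambda_j\colon NK_j(\overline O)\to\Omega_j$ be the sum of the maps $\ell_j$ over all factors $\chi$. We show that it vanishes on the image of $NK_j(B)$. Let $a,b\in R_0G$ with $b$ in the ideal generated by $2$ and the $1-g$. These generators satisfy $x^2=2x$, so $b^2\in2R_0G$ and $b^i\in2^{\lfloor i/2\rfloor}R_0G$. Thus both series converge in $R_0G$, and they are compatible with the characters. Since $\sum_\chi\chi(y)\in2^rR_0$ for every $y\in R_0G$, the sum of the $\ell_j$ vanishes on the images of the generators $1-b$ and $\langle a,b\rangle$ of $K_j(B[t],\mathfrak m)$. By \eqref{eq:cokernel}, $\lambda_{n+1}$ is therefore defined on $NK_n(\IZ G)$.

Let $m$ be a positive multiple of $2^r$. In one factor of $\overline O$ consider the elements $1-2t^m\in NK_1(\IZ/2^r)$ and $\langle t,2t^{m-1}\rangle\in NK_2(\IZ/2^r)$. Their images under $\lambda_1$ and $\lambda_2$ are $2t^m$ and $2t^{m-1}$ plus terms of higher degree. The coefficient of $t^{m-1}$ in an element of $\Omega_2$ is well defined in $\IZ/2^r$, because $2^r$ divides $m$. So these images remain pairwise distinct, as $m$ varies, after multiplication by $2^{r-2}$.
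\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Coxeter}]
Apply Theorem~\ref{the:KL}~\eqref{KL:K} with $R=\IZ$ and $n\in\{0,1\}$. The terms with $k=0$ are known from \cite[Subsections~7.3 and~7.4]{KLL}. For $n=1$ they add up to the subgroup generated by the units $\pm w$ for $w\in W$, since $\Wh(C_2^r)=0$. For $n=0$ their sum is $K_0(\IZ)\oplus\bigoplus_{|\sigma|\ge3}\IZ/2^{|\sigma|-2}$. It remains to identify the sum $P$ of the terms with $k\ge1$ with $P_d$.

If $k\ge1$, then $A_1\subseteq\lk(\sigma)$ contains two non-adjacent vertices, so $|\sigma|\le d$. The terms with $\sigma=\emptyset$ vanish, as $\IZ$ is regular. By Lemma~\ref{lem:exponent}~\eqref{exp:upper} and Pr\"ufer's theorem, $P$ is a countable direct sum of cyclic groups of orders $2^j$ with $1\le j\le d-1$.

Let $2\le r\le d$. Choose a simplex $\sigma$ with $r$ vertices and non-adjacent vertices $u,w\in\lk(\sigma)$. The set $\calg(\{u,w\})$ has one element, so $S_\sigma NK_n(\IZ)$ is a direct summand of $P$. By Lemma~\ref{lem:split} we have
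\[
NK_n(\IZ W(\sigma))=\bigoplus_{\tau\subseteq\sigma}S_\tau NK_n(\IZ).
\]
By Lemma~\ref{lem:exponent} the terms with $\tau\ne\sigma$ are annihilated by $2^{r-2}$, and so $2^{r-2}\cdot S_\sigma NK_n(\IZ)$ is infinite. Since $S_\sigma NK_n(\IZ)$ is annihilated by $2^{r-1}$, it has infinitely many cyclic summands of order $2^{r-1}$. Hence $P\cong P_d$.

The last statement holds because $P_d=0$ if and only if $d\le1$.
\end{proof}

\section{An example}

We finish with the group $W=W_0\times\IZ$ for $W_0=C_2\times C_2\times D_\infty$. Its Whitehead group is infinitely generated by \cite[Example~3.28]{DKR} and vanishes after inverting $2$ by \cite[Section~8]{KLL}.

The graph of $W_0$ is the complete graph on four vertices with one edge removed, so $d=2$. Theorem~\ref{the:Coxeter} gives
\[
\Wh(W_0)\cong\widetilde K_0(\IZ W_0)\cong\bigoplus_\IN\IZ/2.
\]
Let $\sigma_0$ be the edge corresponding to $C_2\times C_2$. The only irreducible subset is the pair of non-adjacent vertices. Applying $N$ to Theorem~\ref{the:KL}~\eqref{KL:K} for $W_0$, we get
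\[
NK_1(\IZ W_0)\cong\bigoplus_{\sigma\in\calp}S_\sigma NK_1(\IZ)\oplus\bigoplus_{\sigma\subseteq\sigma_0}S_\sigma N^2K_1(\IZ).
\]
The largest simplices have three vertices. By Lemma~\ref{lem:exponent} this group is therefore countable, is annihilated by $4$, and has infinitely many summands $\IZ/4$. The Bass--Heller--Swan decomposition now yields
\[
\Wh(W)\cong\Wh(W_0)\oplus\widetilde K_0(\IZ W_0)\oplus NK_1(\IZ W_0)^2\cong\bigoplus_\IN(\IZ/2\oplus\IZ/4).
\]

\end{document}
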